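\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pr}{\noindent{\it Proof: }}

\def\leqs{\lesssim}
\def\geqs{\gtrsim}
\def\eqs{\eqsim}
\def\cc{\mathbb{C}}
\newcommand{\ch}[1]{\mathcal{H}^{#1}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\as}{\mathbb{A}}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\dist}{\mathrm{dist}}

\title{The $\mathcal{H}^p$-corona problem with polylogarithmic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the $\mathcal{H}^p$-corona problem with a constant $O((\log p)^A)$ as $p\to\infty$, on strictly pseudoconvex domains and, for two generators, on convex domains of finite type. We also show that $\sum f_jg_j=1$ has a holomorphic solution growing at most like a power of $\log\log(1/\dist(z,bD))$. This improves exponentially on the classical $BMO$ estimates, already in the ball of $\cc^2$.
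\end{abstract}
\maketitle

\section{Introduction and main results}

Consider a bounded domain $D\subset\cc^n$ with smooth boundary and a holomorphic map $f=(f_1,\ldots,f_k)$ such that
\begin{equation}\label{data}
0<\delta\leq |f|\leq 1\quad\text{on } D.
\end{equation}
We write $f\cdot g=\sum f_jg_j$ and denote by $\ch p$ the Hardy space of $D$, with scalar or vector values. The $\ch p$-Corona Problem asks, for each $h\in\ch p$, for some $u\in\ch p$ with $f\cdot u=h$. Let $C_p(f)$ be the best constant in the estimate $\|u\|_p\leq C_p(f)\|h\|_p$. By the open mapping theorem, it is finite as soon as the problem is solvable. The equation $f\cdot g=1$ has a bounded holomorphic solution if and only if $C_p(f)$ stays bounded as $p\to\infty$. The growth of $C_p(f)$ therefore measures how far one is from a corona theorem.

In the disc, bounded solutions exist by Carleson's theorem \cite{Car}. They need not exist on smooth pseudoconvex domains \cite{Sib,FS}, and the case of the ball is listed as open in \cite{Ale,Xin}. On strictly pseudoconvex domains, Varopoulos \cite{Var} obtained in 1977 a substitute in which $L^\infty$ is replaced by $BMO$. Solutions in $BMOA$ are given by Andersson and Carlsson \cite{AC2} and, for infinitely many generators in the ball, by Costea, Sawyer and Wick \cite{CSW}. For finite $p$, after the work of Amar \cite{Am1} on the ball, one has the following result.

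\begin{theorem}[Andersson--Carlsson \cite{AC1,AC2}, Alexandre \cite{Ale}]\label{known}
Assume \eqref{data} and one of the following:
\begin{enumerate}[(a)]
\item $D$ is strictly pseudoconvex;
\item $D$ is convex of finite type and $k=2$.
\end{enumerate}
Then $C_p(f)<\infty$ for $1<p<\infty$. In case (a), $C_p(f)$ is bounded in terms of $D$, $k$, $\delta$ and $p$.
\end{theorem}

Extending \cite{And,CX}, Xing \cite{Xin} recently solved the problem for $p\leq2$ on every bounded pseudoconvex domain with $C^2$ boundary, and showed that in this generality it can fail for all $p>2$.

To our knowledge, no estimate near $p=\infty$ goes beyond what $BMO$ gives, even in the ball. That is, the known solutions of $f\cdot g=1$ are exponentially integrable and may grow like $\log(1/\dist(z,bD))$, and the known bounds for $C_p(f)$ are at least linear in $p$. We gain an exponential in each of these three statements.

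\begin{theorem}\label{main}
Under the hypotheses of Theorem \ref{known}, there exist $A,C>0$ such that
\[C_p(f)\leq C(\log p)^A\qquad\text{for all } 2\leq p<\infty.\]
\end{theorem}

\begin{theorem}\label{growth}
Under the hypotheses of Theorem \ref{known}, there exist $A,C>0$ and $g\in\bigcap_{p<\infty}\ch p$ such that $f\cdot g=1$,
\[\int_{bD}\exp\big(\exp(|g|^{1/A})\big)\ds\leq C\]
and
\[|g(z)|\leq C\Big(\log\log\Big(e^e+\frac1{\dist(z,bD)}\Big)\Big)^A,\qquad z\in D.\]
\end{theorem}

In case (a), the constants of both theorems depend only on $D$, $k$ and $\delta$. This has a consequence for bounded solutions.

\begin{corollary}\label{poly}
Let $D$ be the ball and let $f_1,\ldots,f_k$ be polynomials of degree at most $q$, $q\geq3$, satisfying \eqref{data}. Then $f\cdot g=1$ has a solution with $\|g\|_{\ch\infty}\leq C(\log\log q)^A$, where $A$ and $C$ depend only on $n$, $k$ and $\delta$.
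\end{corollary}

We do not claim that these rates are optimal, and we do not decide here whether bounded solutions exist for general data.

The three results come from one decomposition. Let $\as$ be the space of antisymmetric $k\times k$ matrices, so that $f\cdot Uf=0$ for $U\in\as$. For two generators, Varopoulos' method gives a solution of the form $G+Uf$ on $bD$, with $G$ bounded and $U$ in $BMO$. We show that $U$ can be made very small in $BMO$ at a very low cost in $G$.

\begin{theorem}\label{decomp}
Let $D$ be strictly pseudoconvex or convex of finite type. There is an exponent $p_0=p_0(D)<\infty$ with the following property. Let $k\geq2$ and let $f$ satisfy \eqref{data} and $C_{p_0}(f)<\infty$. Then for every integer $N\geq0$ there exist $G:bD\to\cc^k$ and $U:bD\to\as$ such that
\[g=G+Uf\in\ch2,\qquad f\cdot g=1,\]
\[\|G\|_\infty\leq C^{N+1},\qquad \|U\|_{BMO}\leq C^{N+1}2^{-2^N}.\]
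The constant $C$ depends only on $D$, $k$ and an upper bound for $C_{p_0}(f)$.
\end{theorem}

Theorem \ref{known} is only used to ensure that $C_{p_0}(f)<\infty$. So on convex domains of finite type, Theorems \ref{main} and \ref{growth} hold for any number of generators satisfying this condition.

We prove Theorem \ref{decomp} by induction: each step squares the ratio of the two bounds and loses a fixed factor. As in the Toeplitz corona theorems of \cite{Am2,TW}, we argue by duality. This produces a function $\beta$ on $bD$ which annihilates holomorphic functions. The averages of $(\beta,f\beta)$ at all places $Q$ and scales form a martingale, and the convexity of the norm controls the square variation of its direction. From this direction we read a constant vector $b_Q$ such that $t_Q=1-b_Q\cdot f$ is small near $Q$ \emph{when tested against $\beta$}, although it need not be small pointwise. We then replace a solution $g$ near $Q$ by the solution $(1+t_Q)b_Q+t_Q^2g$. Terms of order one cancel, as in Wolff's proof of Carleson's theorem, and those of order two are summable.

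Section \ref{notation} collects the geometric facts we need. In Section \ref{S-local}, we study how to localize holomorphic functions on $bD$. In Section \ref{S-solutions}, we deduce Theorems \ref{main} and \ref{growth} and Corollary \ref{poly} from Theorem \ref{decomp}, which is proved in Section \ref{S-proof}.

\section{Notations}\label{notation}

From now on $D$ is strictly pseudoconvex or convex of finite type. We write $A\leqs B$ if $A\leq cB$, where $c$ depends only on $D$, $k$ and a bound for $C_{p_0}(f)$, and $A\eqs B$ if $A\leqs B\leqs A$. The area measure $\sigma$ of $bD$ is normalized to have mass $1$, and integrals are over $bD$ unless otherwise stated. Hardy functions are identified with their boundary values, so $\ch p=\ch q\cap L^p$ for $1\leq q\leq p\leq\infty$.

Let $d_0$ be the usual non-isotropic pseudodistance of $bD$, which is McNeal's \cite{McN} in the convex case. By \cite{MS}, a power of $d_0$ with exponent in $]0,1]$ is equivalent to a metric $d$, which we normalize so that $bD$ has diameter less than $1$. Balls and $BMO$ refer to $d$. For some $\nu\geq1$,
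\[\sigma(B(z,\lambda t))\leqs\lambda^\nu\sigma(B(z,t)),\qquad \lambda\geq1.\]

The Szeg\H o projector $P:L^2\to\ch2$ is a Calder\'on--Zygmund operator (see \cite{BS,PS} in the strictly pseudoconvex case and \cite{McS} in the convex case). Precisely, if $V(z,w)=\sigma(B(z,d(z,w)))$, its kernel satisfies, for some $\kappa\in]0,\frac12]$,
\begin{equation}\label{CZ}
|S(z,w)|\leqs\frac1{V(z,w)},\qquad |S(z,w)-S(z',w)|\leqs\Big(\frac{d(z,z')}{d(z,w)}\Big)^\kappa\frac1{V(z,w)},
\end{equation}
the latter for $d(z,z')\leq\frac12d(z,w)$. The only other property of $D$ that we use is the next one, for which we decrease $\kappa$ if necessary.

\begin{lemma}\label{peak}
There exists $\gamma\geq1$ with the following property. For $x\in bD$ and $0<t\leq1$, put $W(z)=1+d(x,z)/t$. There is a function $\varphi$, holomorphic and without zeros near $\overline D$, such that on $bD$
\[W^{-\gamma}\leqs|\varphi|\leqs W^{-1/\gamma},\]
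\[|\varphi(z)-\varphi(z')|\leqs (d(z,z')/t)^\kappa\, W(z)^\gamma\quad\text{if } d(z,z')\leq t.\]
\end{lemma}

\pr It suffices to prove the same statement for $d_0$ and a small radius $\varepsilon$; for large radii we take $\varphi=1$.

If $D$ is strictly pseudoconvex, Forn\ae ss' theorem \cite{For} gives a holomorphic embedding $F$ of a neighborhood of $\overline D$ in some $\cc^{n'}$ and a strictly convex domain $\{\tilde r<0\}$ such that $\tilde r\circ F$ is a defining function of $D$. Put $\Phi(x,z)=\sum_i\partial_i\tilde r(F(x))(F_i(x)-F_i(z))$. Then $\Re\Phi(x,\cdot)\geq0$ on $\overline D$. On $bD$ we have $|\Phi(x,z)|\eqs d_0(x,z)\geqs|x-z|^2$ and
\[|\Phi(x,z)-\Phi(x,z')|\leqs|\Phi(z,z')|+|x-z|\,|z-z'|.\]
So $\varphi=\varepsilon/(\varepsilon+\Phi(x,\cdot))$ is suitable.

Let $D=\{r<0\}$ be convex of type $m$, with $r$ convex. Let $1/|v|_{x,\varepsilon}$ be the largest $\tau$ such that $|r(x+\lambda v)-r(x)|<\varepsilon$ for all complex $\lambda$ with $|\lambda|<\tau$. We recall from \cite{McN,BCD} that $|z-x|_{x,d_0(x,z)}\eqs1$, that $|v|_{x,\varepsilon}\eqs|v|_{z,\varepsilon}$ if $d_0(x,z)\leqs\varepsilon$, and that
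\[(R/\varepsilon)^{1/m}|v|_{x,R}\leqs|v|_{x,\varepsilon}\leqs(R/\varepsilon)|v|_{x,R},\qquad \varepsilon\leq R\leqs1.\]
Let $y$ be the point of the inner normal at $x$ where $r=-\varepsilon$, and let $\Xi$ be the compact set of complex linear forms $\xi$ such that $\Re\xi(z-y)\leq1$ on $D$. By convexity, $|v|_{y,\varepsilon}=\max_\Xi|\xi(v)|$. Choose $\xi_1,\ldots,\xi_n\in\Xi$ whose determinant has maximal modulus. By Cramer's rule, $|v|_{y,\varepsilon}\eqs\max_i|\xi_i(v)|$. We set
\[\varphi(z)=\prod_{i=1}^n\big(2-\xi_i(z-y)\big)^{-1}.\]
With $L=1+|z-x|_{x,\varepsilon}$ and $R=\varepsilon+d_0(x,z)$, we have $L^{-n}\leqs|\varphi(z)|\leqs L^{-1}$ and $(R/\varepsilon)^{1/m}\leqs L\leqs R/\varepsilon$. Finally, if $d_0(z,z')\leqs\varepsilon$,
\[|\varphi(z)-\varphi(z')|\leqs|z-z'|_{x,\varepsilon}\leqs\frac R\varepsilon|z-z'|_{z,R}\leqs\frac R\varepsilon\Big(\frac{d_0(z,z')}\varepsilon\Big)^{1/m}.\qed\]

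We now fix the exponents. We put
\[a=\kappa/2,\qquad s=2\nu/\kappa,\qquad p_0=2s,\]
choose an integer $J_0$ with $J_0p_0\geq\gamma(\nu+1)$, and set $M=\gamma J_0p_0+1\geq\nu+2$.

Let $\rho\in]0,\frac12]$, to be fixed in Lemma \ref{partition}. Christ's construction \cite{Chr} gives nested partitions $\cd_j$, $j\geq0$, of $bD$ up to null sets, with $\cd_0=\{bD\}$. Each cube $Q\in\cd_j$ has a center $x_Q$, and
\[B(x_Q,c_1\rho^j)\subset Q\subset B(x_Q,c_2\rho^j),\]
\begin{equation}\label{thin}
\sigma\{z\in Q:\ d(z,bD\setminus Q)\leq t\rho^j\}\leqs t^{c_3}\sigma(Q),\qquad t>0.
\end{equation}
By selecting generations in one fixed system, we can take $c_1,c_3>0$ and $c_2\geq1$ independent of $\rho$. Cubes are labelled by their generation, and $Q\subset T$ means that $Q$ is $T$ or a descendant of $T$. For $Q\in\cd_j$ we set
\[B_Q=B(x_Q,2c_2\rho^j),\qquad E_Q(z)=\big(1+\rho^{-j}d(x_Q,z)\big)^{-M},\]
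and we put $d_j=\min(1,\rho^{-j}d)$. We fix nonnegative partitions of unity $(\chi_Q)_{Q\in\cd_j}$ such that $\chi_Q$ is supported in $B_Q$, $\chi_Q\geqs1$ on $Q$ and $|\chi_Q(z)-\chi_Q(z')|\leqs d_j(z,z')$.

A ball of radius $\lambda\rho^l$, $\lambda\geq1$, contains $O(\lambda^\nu)$ centers of generation $l$. Hence $\sum_{Q\in\cd_j}E_Q\eqs1$. Moreover, for $Q\in\cd_j$, $l\geq j$ and $0\leq b\leq1$, uniformly in $\rho$,
\begin{equation}\label{conv}
\sum_{R\in\cd_l}d_j(x_R,z)^b\big(E_Q(x_R)+E_Q(z)\big)E_R(z)\leqs\rho^{b(l-j)}E_Q(z).
\end{equation}
Indeed, $\sum_R d_j(x_R,z)^bE_R(z)\leqs\rho^{b(l-j)}$, and $E_Q(x_R)\leqs E_Q(z)$ when $2d(x_R,z)\leq\rho^j+d(x_Q,z)$. For the other cubes, $E_R(z)\leqs\rho^{M(l-j)}E_Q(z)$, while $\sum_RE_Q(x_R)\leqs\rho^{-\nu(l-j)}$.

\begin{definition}
Let $Q\in\cd_j$ and $0<b\leq1$. We denote by $\|\eta\|_{Q,b}$ the smallest $C$ such that, on $bD$,
\[|\eta|\leq CE_Q,\qquad|\eta(z)-\eta(z')|\leq C\,d_j(z,z')^b\big(E_Q(z)+E_Q(z')\big).\]
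A \emph{bump at $Q$} is a function $\chi$ supported in $B_Q$ with $\|\chi\|_{Q,\kappa}\leqs1$. The local norms of a function $h$ are
\[N_{Q,q}(h)=\Big(\frac1{\sigma(Q)}\int|h|^qE_Q\ds\Big)^{1/q}.\]
The \emph{Carleson norm} of a family of numbers $w_Q\geq0$ is
\[\|w\|_{\mathcal C}=\sup_T\frac1{\sigma(T)}\sum_{Q\subset T}w_Q\sigma(Q).\]
\end{definition}

Since $\int E_Q\ds\eqs\sigma(Q)$, we have $N_{Q,s}(h)\leqs N_{Q,p_0}(h)\leqs\|h\|_\infty$. The next lemma is classical.

\begin{lemma}\label{carleson}
\begin{enumerate}[(i)]
\item Fix $b>0$. If $\|\eta_Q\|_{Q,b}\leq1$ for all $Q$, every finite sum $u=\sum w_Q\eta_Q$ satisfies $\|u\|_1+\|u\|_{BMO}\leqs\|w\|_{\mathcal C}$.
\item For $U\in BMO$ and $Q\in\cd_j$, put $U^Q=\int\chi_QU\ds\big/\int\chi_Q\ds$ and
\[\omega_Q=\max\{|U^R-U^Q|:\ R\in\cd_j\cup\cd_{j+1},\ B_R\cap B_Q\neq\emptyset\}.\]
Then $N_{Q,s}(U-U^Q)\leqs\|U\|_{BMO}$ and $\|(\omega_Q^2)\|_{\mathcal C}\leqs\|U\|_{BMO}^2$.
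\end{enumerate}
\end{lemma}

\pr (i) Let $\|w\|_{\mathcal C}=1$, so $w_Q\leq1$. The $L^1$ bound is clear. Let $B$ be a ball of radius $t$. A generation with $\rho^j\geq t$ contributes $O((t/\rho^j)^b)$ to the oscillation of $u$ on $B$. The smaller cubes centered in $2B$ contribute $O(\sigma(B))$ to $\|u\|_1$. The remaining cubes of generation $j$ contribute $O((\rho^j/t)^{M-\nu})$ at each point of $B$.

(ii) The first bound follows from the John--Nirenberg inequality. Next, $\omega_Q=\sigma(Q)^{-1}|\int U\eta_Q\ds|$, where $\eta_Q$ has mean zero, is supported in a fixed dilate of $B_Q$ and satisfies $\|\eta_Q\|_{Q,1}\leqs1$. If $R\in\cd_l$, $l\geq j$, then $|\int\eta_Q\eta_R\ds|\leqs\rho^{l-j}\sigma(R)$. By Schur's test with the weights $\sigma(Q)^{1/2}$, the functions $\sigma(Q)^{-1/2}\eta_Q$ satisfy Bessel's inequality up to a constant. We apply it to $U-U^T$ restricted to a fixed dilate of $B_T$.\qed

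\section{Localization of holomorphic functions}\label{S-local}

We first need regular partitions of unity which refine each other exactly, like the splines of Auscher and Hyt\"onen \cite{AH}. Ours must in addition be positive everywhere.

\begin{lemma}\label{partition}
If $\rho$ is small enough, there are functions $\psi_Q$ such that
\[\sum_{Q\in\cd_j}\psi_Q=1,\qquad\psi_Q\eqs E_Q,\qquad\|\psi_Q\|_{Q,1/2}\leqs1,\]
and, for $Q\in\cd_j$ and $l>j$,
\[\psi_Q=\sum_{R\in\cd_l}\pi(Q,R)\psi_R,\qquad\pi(Q,R)\eqs E_Q(x_R),\qquad\sum_{Q\in\cd_j}\pi(Q,R)=1.\]
\end{lemma}

\pr For $R\in\cd_l$, let $\tilde\psi_R=E_R/\sum_{R'\in\cd_l}E_{R'}$, and let $T_lF=\sum_{R\in\cd_l}F(x_R)\tilde\psi_R$. Uniformly in $\rho$, we have $\tilde\psi_Q\eqs E_Q$, and there is $C_1$ such that $\|\tilde\psi_Q\|_{Q,1}\leq C_1$ and, for $l>j$,
\[|T_lF-F|\leq C_1\rho^{l-j}\|F\|_{Q,1}E_Q,\qquad\|T_lF\|_{Q,1}\leq C_1\|F\|_{Q,1}.\]
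The first inequality is \eqref{conv}. It gives the size estimate in the second one, and the Lipschitz estimate when $d(z,z')\geq\rho^l$. When $d(z,z')<\rho^l$, we apply \eqref{conv} to
\[T_lF(z)-T_lF(z')=\sum_R\big(F(x_R)-F(z)\big)\big(\tilde\psi_R(z)-\tilde\psi_R(z')\big).\]

Put $F_j=\tilde\psi_Q$ and $F_l=T_lF_{l-1}$. Then $\|F_l\|_{Q,1}\leq C_1^{l-j+1}$ and $|F_l-F_{l-1}|\leq C_1(C_1\rho)^{l-j}E_Q$. If $C_1^2\rho$ is small enough, $F_l\eqs E_Q$ for all $l$, and $F_l$ converges to a function $\psi_Q$ with $|\psi_Q-F_l|\leqs\rho^{(l-j)/2}E_Q$. Comparing $\psi_Q$ with $F_l$ when $\rho^{l+1}<d(z,z')\leq\rho^l$ gives $\|\psi_Q\|_{Q,1/2}\leqs1$. Applying $T_{l+1},T_{l+2},\ldots$ to $F_l=\sum_RF_{l-1}(x_R)\tilde\psi_R$ gives the refinement formula with $\pi(Q,R)=F_{l-1}(x_R)$. The two sums over $Q$ equal $1$ because $T_l1=1$.\qed
\par\medskip

We fix such a $\rho$. For $Q\in\cd_j$ and $R\in\cd_l$, we set $\lambda(Q,R)=\rho^{a(l-j)}\pi(Q,R)$ if $l>j$, and $\lambda(Q,R)=0$ otherwise. For $F\in L^1$ we put
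\[F_Q=\int\psi_QF\ds,\qquad[F]_Q=\sum_R\lambda(Q,R)|F_R|.\]
By \eqref{conv}, for $Q\in\cd_j$ and every cube $T$,
\begin{equation}\label{conv2}
\sum_{R\in\cd_j}E_Q(x_R)\lambda(R,T)\leqs\lambda(Q,T).
\end{equation}

\begin{lemma}\label{expand}
We have $|\int\eta F\ds|\leqs\|\eta\|_{Q,a}[F]_Q$.
\end{lemma}

\pr Let $Q\in\cd_j$ and $\|\eta\|_{Q,a}=1$. The functions $\eta_l=\sum_{R\in\cd_l}\eta(x_R)\psi_R$ tend uniformly to $\eta$, and $|\int\eta_{j+1}F\ds|\leqs[F]_Q$. Moreover
\[\eta_{l+1}-\eta_l=\sum_{T\in\cd_{l+1}}\psi_T\sum_{R\in\cd_l}\pi(R,T)\big(\eta(x_T)-\eta(x_R)\big),\]
and by \eqref{conv} the inner sum is $O(\lambda(Q,T))$.\qed
\par\medskip

The next lemma says that a truncated holomorphic function is regular modulo holomorphic functions. It is a quantitative form of the compactness of Hankel operators with continuous symbol, the tightness of Cole and Gamelin \cite{CG}.

\begin{lemma}\label{local}
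Let $\chi$ be a bump at $Q$ and $h\in\ch s$. There exists $\eta$ such that $\chi h-\eta\in\ch s$ and $\|\eta\|_{Q,a}\leqs N_{Q,s}(h)$.
\end{lemma}

\pr Let $Q\in\cd_j$ and $N_{Q,s}(h)=1$. Let $\varphi$ be given by Lemma \ref{peak} for $x_Q$ and $\rho^j$, and let $J$ be an integer with $J-1\geq\gamma(M+\gamma)$. Then $\|\varphi^J\|_{Q,\kappa}\leqs1$, and $\theta=\chi\varphi^{-2J}$ is a bump at $Q$. The function $H=\varphi^Jh$ satisfies $\|H\|_1+\|H\|_s^s\leqs\sigma(Q)$. We set
\[\eta_0=\theta H-P(\theta H),\qquad\eta=\varphi^J\eta_0.\]
Then $\chi h-\eta=\varphi^JP(\theta H)\in\ch s$. It remains to show that $|\eta_0|\leqs1$ and that $|\eta_0(z)-\eta_0(z')|\leqs(t/\rho^j)^a$ when $t=d(z,z')\leq\rho^j/4$.

Since $PH=H$, $\eta_0$ is a commutator with H\"older symbol, so almost everywhere
\[\eta_0(z)=\int S(z,w)\big(\theta(z)-\theta(w)\big)H(w)\ds(w).\]
If $z\notin4B_Q$, then $\theta(z)=\theta(z')=0$ and $V(z,w)\geqs\sigma(Q)$ for $w\in B_Q$. Both estimates then follow from \eqref{CZ}.

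Let $z\in4B_Q$. By H\"older's inequality, the mean of $|H|$ on a ball of radius $u\leqs\rho^j$ centered at $z$ or $z'$ is $O((\rho^j/u)^{\nu/s})$, and $\nu/s=a=\kappa-a$. Also
\[\int_{d(z,w)>\rho^j}\frac{|H(w)|}{V(z,w)}\ds(w)\leqs1.\]
The annulus $d(z,w)\eqs u\leq\rho^j$ thus contributes $O((u/\rho^j)^a)$ to $\eta_0(z)$. This gives $|\eta_0(z)|\leqs1$, and shows that $B(z,2t)$ contributes $O((t/\rho^j)^a)$ to $\eta_0(z)$ and to $\eta_0(z')$. Outside $B(z,2t)$, the difference of the two kernels is
\[\big(S(z,w)-S(z',w)\big)\big(\theta(z)-\theta(w)\big)+S(z',w)\big(\theta(z)-\theta(z')\big),\]
which is $O((t/\rho^j)^\kappa/V(z,w))$. Summing over dyadic annuli, its integral against $|H|$ is $O((t/\rho^j)^\kappa(\rho^j/t)^a)=O((t/\rho^j)^a)$.\qed

\begin{definition}
A function $F\in L^2$ is \emph{annihilating} if $\int hF\ds=0$ for all scalar $h\in\ch2$. A function $H$ is \emph{of class $(j,K)$} if $H=\sum_{R\in\cd_j}\chi_Rh_R$ with $h_R\in\ch s$ and $N_{R,s}(h_R)\leqs K$.
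\end{definition}

If $h\in\ch\infty$, then $h$ is of class $(j,\|h\|_\infty)$ for every $j$, and multiplication by $h$ maps the class $(j,K)$ to the class $(j,K\|h\|_\infty)$.

\begin{corollary}\label{test}
Let $F$ be annihilating and $Q,R\in\cd_j$.
\begin{enumerate}[(i)]
\item If $\chi$ is a bump at $R$ and $h\in\ch s$, then
\[\Big|\int\psi_Q\chi hF\ds\Big|\leqs E_Q(x_R)N_{R,s}(h)[F]_R.\]
\item If $H$ is of class $(j,K)$, then $|(HF)_Q|\leqs K[F]_Q$.
\end{enumerate}
\end{corollary}

\pr Since $\psi_Q\chi/E_Q(x_R)$ is a bump at $R$, (i) follows from Lemmas \ref{local} and \ref{expand}. Summing over $R$ and using \eqref{conv2} gives (ii).\qed

\section{From Theorem \ref{decomp} to the main results}\label{S-solutions}

\subsection{The constant $C_p(f)$}
We prove Theorem \ref{main}. Let $p\geq2$ and $h\in\ch p$. Let $N\geq0$ be the least integer with $2^{2^N}\geq p$, and let $g=G+Uf$ be given by Theorem \ref{decomp}. We put
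\[F=hU-P(hU),\qquad u=hg-P(hU)f=hG+Ff.\]
Then $u\in\ch{3/2}$, and $f\cdot u=h$ because $P(hU)$ is antisymmetric.

We claim that $\|F\|_p\leqs p\|U\|_{BMO}\|h\|_p$. Let $\mathcal M$ and $^\#$ be the Hardy--Littlewood and sharp maximal operators. Since $Ph=h$, we have $F=[U,P]h$, and the usual pointwise estimate for commutators (see \cite{KL}) reads
\[F^\#\leqs\|U\|_{BMO}\big(\mathcal M|h|^{3/2}\big)^{2/3}.\]
Hence $\|F^\#\|_p\leqs\|U\|_{BMO}\|h\|_p$, uniformly for $p\geq2$. As $F$ has mean zero, the claim follows from the Fefferman--Stein inequality $\|F\|_p\leqs p\|F^\#\|_p$. We recall why its constant is linear (compare \cite{Ler}). Iterating the Calder\'on--Zygmund decomposition gives $|F|\leqs\sum_Q(\inf_QF^\#)\mathbf 1_Q$, over a family of cubes containing disjoint subsets of at least half their measure. So $\int|F\phi|\ds\leqs\int F^\#\mathcal M\phi\ds$, and $\mathcal M$ has norm $O(p)$ on $L^{p'}$.

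Therefore $u\in\ch p$ and $\|u\|_p\leqs C^{N+1}\|h\|_p$. Since $2^N\leq2\log_2p$, Theorem \ref{main} holds with $A=\log_2C$.\qed

\subsection{A single solution}
We will glue the solutions of Theorem \ref{decomp} with the following lemma. It is due to Bourgain \cite{Bou}, whose argument we recall.

\begin{lemma}\label{bourgain}
Let $W\in\ch2$ be the sum of a function bounded by $K$ and a function of $L^2$ norm at most $\varepsilon$. Then $W=W'+W''$ with $W'\in\ch\infty$, $\|W'\|_\infty\leqs K$ and $\|W''\|_2\leqs\varepsilon$.
\end{lemma}

\pr Let $0\neq F\in\ch2$. Since $\ch\infty=L^\infty\cap\ch2$, the norm of $h\mapsto\int h\overline F\ds$ on $\ch\infty$ is $\inf\{\|F_1\|_1:F_1\in L^2,\ PF_1=F\}$. By the Hahn--Banach theorem, it suffices to show that $|\int W\overline F\ds|\leqs Kn_1+\varepsilon n_2$ for each such $F_1$, where $n_1=\|F_1\|_1$ and $n_2=\|F\|_2$. We may assume $n_1\leq n_2$.

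Let $F_1=F_g+F_b$ be the Calder\'on--Zygmund decomposition at height $n_2^2/n_1$. Then $\|F_g\|_1\leqs n_1$ and $\|F_g\|_2\leqs n_2$, so $PF_b=F-PF_g$ has $L^2$ norm $O(n_2)$. Outside a set of measure $O(n_1^2/n_2^2)$, the $L^1$ norm of $PF_b$ is $O(n_1)$ by \eqref{CZ}. On this set the same holds by the Cauchy--Schwarz inequality. Thus $F'=F_g+PF_b$ satisfies $PF'=F$, $\|F'\|_1\leqs n_1$ and $\|F'\|_2\leqs n_2$. We conclude because $\int W\overline F\ds=\int W\overline{F'}\ds$.\qed
\par\medskip

For $v,w\in\cc^k$, let $v\wedge w\in\as$ be the matrix $(v_iw_j-v_jw_i)$. Then
\begin{equation}\label{wedge}
v-w=(v\wedge w)f\qquad\text{whenever } f\cdot v=f\cdot w=1.
\end{equation}

\noindent{\it Proof of Theorem \ref{growth}:} Let $g_N=G_N+U_Nf$ be given by Theorem \ref{decomp}, and $K_N=C^{N+1}$, where we may assume $C\geq2$. Subtracting a constant matrix, we may also assume that $U_N$ has mean zero. By the John--Nirenberg inequality, $g_N$ is the sum of a function bounded by $O(K_N)$ and a function of $L^4$ norm $O(K_N\varepsilon_N)$, where
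\[\varepsilon_N=\exp\big(-c\,2^{2^N}\big),\qquad c>0.\]
By Lemma \ref{bourgain}, $g_{N+1}\wedge g_N=W_N'+W_N''$, where $W'_N$ and $W''_N$ are holomorphic and antisymmetric, $\|W_N'\|_\infty\leqs K_N^2$ and $\|W_N''\|_2\leqs K_N^2\varepsilon_N$. We set $g=g_0+\sum_{i\geq0}W_i''f$. Then $g\in\ch2$, $f\cdot g=1$ and, by \eqref{wedge}, for every $N$,
\[g=g_N-\sum_{i<N}W_i'f+\sum_{i\geq N}W_i''f.\]
Hence, for some $C_1$ and all $N$, $g$ is the sum of a function bounded by $C_1^{N+1}$ and a function of $L^2$ norm at most $C_1^{N+1}\varepsilon_N$.

It follows that $\sigma\{|g|>2C_1^{N+1}\}\leq\varepsilon_N^2$, which gives the integral estimate for any $A>\log_2C_1$. The Poisson kernel at $z$ has $L^2$ norm $O(\dist(z,bD)^{-n})$, so
\[|g(z)|\leqs C_1^{N+1}\big(1+\varepsilon_N\dist(z,bD)^{-n}\big).\]
Taking the least $N$ with $\varepsilon_N\leq\dist(z,bD)^n$ gives the pointwise estimate.\qed
\par\medskip

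\noindent{\it Proof of Corollary \ref{poly}:} We may assume that $q$ is large. Let $g$ be given by Theorem \ref{growth}, $t=1-q^{-2}$ and $\tilde g(z)=g(tz)$. Then $\|\tilde g\|_\infty\leqs(\log\log q)^A$. Bernstein's inequality on complex lines gives $|f(z)-f(tz)|\leq1/q$. So $|f\cdot\tilde g-1|\leq\frac12$, and $\tilde g/(f\cdot\tilde g)$ is the desired solution.\qed

\section{Proof of Theorem \ref{decomp}}\label{S-proof}

Let $K\geq1$ and $0<\varepsilon\leq1$. We call \emph{$(K,\varepsilon)$-solution} a function $g\in\ch2$ such that $f\cdot g=1$ and $g=G+Uf$, with $U$ antisymmetric, $\|G\|_\infty\leq K$ and $\|U\|_{BMO}\leq\varepsilon K$. Such a function belongs to $\ch p$ for all finite $p$. Theorem \ref{decomp} follows by induction from the next two propositions, where we assume $C_{p_0}(f)<\infty$.

\begin{proposition}\label{start}
There exists a $(K,\frac12)$-solution with $K\leqs1$.
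\end{proposition}

\begin{proposition}\label{step}
If there exists a $(K,\varepsilon)$-solution, there exists a $(CK,\varepsilon^2)$-solution, where $C\leqs1$ does not depend on $K$ or $\varepsilon$.
\end{proposition}

Both proofs use local solutions.

\begin{fact}\label{localsol}
For each cube $Q$ there is $g_Q^0\in\ch{p_0}$ such that $f\cdot g_Q^0=1$ and $N_{Q,p_0}(g_Q^0)\leqs1$.
\end{fact}

\pr Let $Q\in\cd_j$ and let $\varphi$ be given by Lemma \ref{peak} for $x_Q$ and $\rho^j$. By the choice of $J_0$ and $M$, $\int|\varphi|^{J_0p_0}\ds\leqs\sigma(Q)$ and $E_Q\leqs|\varphi|^{J_0p_0}$. We solve $f\cdot u=\varphi^{J_0}$ with $\|u\|_{p_0}^{p_0}\leqs\sigma(Q)$ and take $g_Q^0=\varphi^{-J_0}u$.\qed

\subsection{Proof of Proposition \ref{start}}
We keep a local solution as long as its local norms stay small, and then change it. Let $L$ be larger than all the $N_{Q,p_0}(g_Q^0)$. The first stopping cube is $bD$. The successors of a stopping cube $S$ are the maximal cubes $Q\subset S$ such that $N_{Q,p_0}(g_S^0)>L$.

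If $S\in\cd_i$, $Q\in\cd_j$ and $Q\subset S$, then $E_Q\leqs\rho^{M(j-i)}E_S$ outside $2B_S$, and $\sigma(S)\leqs\rho^{-\nu(j-i)}\sigma(Q)$. Hence
\[N_{Q,p_0}(g_S^0)^{p_0}\leqs1+\inf_Q\mathcal M\big(|g_S^0|^{p_0}\mathbf 1_{2B_S}\big).\]
By the weak type $(1,1)$ of $\mathcal M$, we can fix $L\leqs1$ so that the successors of $S$ cover at most half of $S$. The stopping cubes below any cube $T$ then have total measure at most $2\sigma(T)$.

Let $S(Q)$ be the smallest stopping cube with $Q\subset S(Q)$, and $g_Q=g^0_{S(Q)}$, so that $N_{Q,p_0}(g_Q)\leq L$. We call $Q\in\cd_j$ marked if there is $R\in\cd_{j+1}$ with $B_R\cap B_Q\neq\emptyset$ and $S(R)\neq S(Q)$. We claim that
\begin{equation}\label{marked}
\sum_{Q\subset T,\ Q\text{ marked}}\sigma(Q)\leqs\sigma(T).
\end{equation}
Let $Q\subset T$ be marked because of $R$. Either $R\not\subset T$, or some stopping cube below $T$ contains exactly one of $Q$ and $R$. So there is a cube $S$, equal to $T$ or to a stopping cube below $T$, such that either $R=S$, or one of $Q$ and $R$ lies in $S$ within distance $O(\rho^j)$ of $bD\setminus S$. Each $R$ serves a bounded number of cubes $Q$, and $\sigma(R)\eqs\sigma(Q)$. By \eqref{thin}, the cubes $Q$ attached to a given $S$ have total measure $O(\sigma(S))$. This proves \eqref{marked}.

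Put $G_j=\sum_{Q\in\cd_j}\chi_Qg_Q$. Then $f\cdot G_j=1$, $G_0$ is holomorphic and, by \eqref{wedge},
\[G_{j+1}-G_j=\sum_{Q\in\cd_j}\sum_{R\in\cd_{j+1}}\chi_Q\chi_R(g_R\wedge g_Q)f.\]
Only marked cubes $Q$ contribute. In each nonzero term, $\chi_Q\chi_R$ is a bump at $Q$, and $N_{Q,s}(g_R\wedge g_Q)\leqs1$ because $p_0=2s$. By Lemma \ref{local}, $\sum_R\chi_Q\chi_R\,g_R\wedge g_Q$ is equal modulo $\ch s$ to an antisymmetric $\eta_Q$ with $\|\eta_Q\|_{Q,a}\leqs1$. Let $U_j=-\sum\eta_Q$, the sum being over marked cubes of generation less than $j$. Then $G_j+U_jf\in\ch2$. By \eqref{marked} and Lemma \ref{carleson}, $\|U_j\|_1+\|U_j\|_{BMO}\leqs1$.

Finally, $\int_T|G_j|^2\ds\leqs\sigma(T)$ for every cube $T$ of generation at most $j$. A subsequence of $(G_j,U_j)$ thus converges weakly in $L^2$ to some $(G,U)$ with $\|G\|_\infty+\|U\|_{BMO}\leqs1$, $f\cdot G=1$ and $G+Uf\in\ch2$.\qed

\subsection{The dual form of Proposition \ref{step}}
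For $U,V\in\as$ we set $\langle U,V\rangle=\sum_{i<j}U_{ij}V_{ij}$. Let $\mathcal Z=\{u\in\ch2:f\cdot u=0\}$. We consider functions $\alpha\in L^2(bD,\cc^k)$ such that
\begin{equation}\label{alpha}
\int u\cdot\alpha\ds=0\qquad\text{for all } u\in\mathcal Z,
\end{equation}
and we put $\beta=\alpha\wedge f$, so that $Uf\cdot\alpha=\langle U,\beta\rangle$. Since $Uf\in\mathcal Z$ for antisymmetric $U\in\ch2$, the function $\beta$ is annihilating. In particular it has mean zero, and we can define
\[\|\beta\|_*=\sup\Big\{\Big|\int\langle V,\beta\rangle\ds\Big|:\ \|V\|_{BMO}\leq1\Big\}.\]

\begin{lemma}\label{key}
If $g$ is a $(K,\varepsilon)$-solution and $\alpha$ satisfies \eqref{alpha}, then
\[\Big|\int g\cdot\alpha\ds\Big|\leqs K\|\alpha\|_1+\varepsilon K\|\alpha\|_1^{1/2}\|\beta\|_*^{1/2}.\]
\end{lemma}

Let us first check that this implies Proposition \ref{step}. The lemma gives, for some $C\leqs1$,
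\[\Big|\int g\cdot\alpha\ds\Big|\leq CK\|\alpha\|_1+CK\varepsilon^2\|\beta\|_*.\]
Consider the set of functions $G'+U'f+u$ with $\|G'\|_\infty\leq CK$, $U'$ antisymmetric of mean zero, $\|U'\|_{BMO}\leq CK\varepsilon^2$ and $u\in\mathcal Z$. It is convex, and it is closed in $L^2$ as the sum of a weakly compact set and a closed subspace. The last inequality says that no linear form separates $g$ from it. So $g=G'+U'f+u$, and $g-u$ is a $(CK,\varepsilon^2)$-solution.

The rest of the article is the proof of Lemma \ref{key}. We fix $g=G+Uf$ and $\alpha$.

\subsection{The direction of $(\beta,f\beta)$}
For $c\in\cc^k$, $V\in\as$ and $W\in\as^k$, we write $cV=(c_1V,\ldots,c_kV)$ and $c\cdot W=\sum c_iW_i$. The function
\[X=(\beta,f\beta)\]
takes its values in the Hermitian space $\as\times\as^k$, whose scalar product $(\cdot|\cdot)$ is linear in the first variable. It is annihilating, and $\|X\|_1\leqs\|\alpha\|_1$. We write
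\[X_Q=\mu_Qe_Q,\qquad\mu_Q\geq0,\qquad e_Q=(e_Q',e_Q''),\qquad|e_Q|=1,\]
with $e_Q$ arbitrary if $\mu_Q=0$. For $Q\in\cd_j$ and $l>j$, we have $X_Q=\sum_{R\in\cd_l}\pi(Q,R)X_R$. Taking the scalar product with $e_Q$, we get
\begin{equation}\label{defect}
\Delta_{Q,l}:=\sum_{R\in\cd_l}\pi(Q,R)\mu_R-\mu_Q=\frac12\sum_{R\in\cd_l}\pi(Q,R)\mu_R|e_R-e_Q|^2.
\end{equation}
We put
\[\Delta_Q=\sum_{l>j}\rho^{a(l-j)}\Delta_{Q,l},\qquad\mu_Q^*=\mu_Q+\Delta_Q,\qquad\theta_Q=(\Delta_Q/\mu_Q^*)^{1/2},\]
with $\theta_Q=1$ if $\mu_Q^*=0$. From \eqref{defect},
\begin{equation}\label{moments}
\sum_R\lambda(Q,R)\mu_R\leqs\mu_Q^*,\qquad\sum_R\lambda(Q,R)\mu_R|e_R-e_Q|^2=2\Delta_Q,
\end{equation}
and so, by the Cauchy--Schwarz inequality,
\begin{equation}\label{firstmoment}
\sum_R\lambda(Q,R)\mu_R|e_R-e_Q|\leqs\theta_Q\mu_Q^*.
\end{equation}

\begin{fact}\label{energy}
We have $\sum_Q\Delta_Q\leqs\|\alpha\|_1$.
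\end{fact}

\pr Let $m_j=\sum_{Q\in\cd_j}\mu_Q\leq\|X\|_1$. Then $\sum_{Q\in\cd_j}\Delta_{Q,j+i}=m_{j+i}-m_j\geq0$. The sum over $j$ telescopes and is at most $i\|X\|_1$. We conclude since $\sum_i i\rho^{ai}<\infty$.\qed
\par\medskip

The next fact is the main point of the proof. Where the direction of $X$ varies little, $f$ acts on $\beta$ like a constant vector, and this vector cannot be small.

\begin{fact}\label{eigen}
There is a smooth compactly supported map $b:\as\times\as^k\to\cc^k$, independent of $g$ and $\alpha$, with $\|b\|_{C^2}\leqs1$, such that for all $Q$
\[|e_Q'-b(e_Q)\cdot e_Q''|\leqs\theta_Q.\]
\end{fact}

\pr Since $b$ will be bounded, it suffices to treat the cubes with $\theta_Q\leq\theta_0$, for a small constant $\theta_0\leq\frac12$. Let $Q\in\cd_j$ be such a cube. Then $0<\mu_Q^*\leq2\mu_Q$. We put $\xi=(X|e_Q)$ and $Y=X-\xi e_Q=(Y',Y'')$, so that
\[\beta=\xi e_Q'+Y',\qquad f\beta=\xi e_Q''+Y''.\]
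Both $\xi$ and $Y$ are annihilating. For every $R$, $|\xi_R|\leq\mu_R$ and $|Y_R|\leq\mu_R|e_R-e_Q|$. By \eqref{moments} and \eqref{firstmoment}, $[\xi]_Q\leqs\mu_Q$ and $[Y]_Q\leqs\theta_Q\mu_Q$.

By Fact \ref{localsol}, $G^0=\sum_{R\in\cd_j}\chi_Rg_R^0$ is of class $(j,1)$, as is $f$, and $G^0\cdot f=1$. We integrate against $\psi_Q$ the two identities
\[f\beta=(f\xi)e_Q'+fY',\qquad\beta=G^0\cdot(f\beta)=(G^0\xi)\cdot e_Q''+G^0\cdot Y''\]
and divide by $\mu_Q$. Put $c=(f\xi)_Q/\mu_Q$ and $c^*=(G^0\xi)_Q/\mu_Q$. Corollary \ref{test}(ii) gives
\[e_Q''=ce_Q'+O(\theta_Q),\qquad e_Q'=c^*\cdot e_Q''+O(\theta_Q),\qquad|c|+|c^*|\leqs1.\]
The second relation implies $1\leq|e_Q'|+|e_Q''|\leqs|e_Q''|+\theta_Q$. So there is a constant $c_0>0$ such that, if $\theta_0$ is small enough, the point $\tilde e=(e_Q',ce_Q')$ belongs to
\[\Omega=\{e=(e',e''):\ |e|\leq2,\ |e''|\geq c_0\}.\]
We choose $b$ so that $b_i(e)=(e'|e_i'')/|e''|^2$ on $\Omega$. Then $b(\tilde e)=\overline c/|c|^2$, so the Lipschitz map $e\mapsto e'-b(e)\cdot e''$ vanishes at $\tilde e$. As $|\tilde e-e_Q|\leqs\theta_Q$, the fact follows.\qed
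\par\medskip

We now set
\[b_Q=b(e_Q)\in\cc^k,\qquad t_Q=1-b_Q\cdot f\in\ch\infty.\]
For every cube $T$, $(t_Q\beta)_T=\mu_T(e_T'-b_Q\cdot e_T'')$. Fact \ref{eigen}, \eqref{moments} and \eqref{firstmoment} therefore give
\begin{equation}\label{small}
|(t_Q\beta)_T|\leqs\mu_T\big(|e_T-e_Q|+\theta_Q\big),\qquad[t_Q\beta]_Q\leqs\theta_Q\mu_Q^*.
\end{equation}
Note that $t_Q\beta$ is annihilating.

\subsection{A telescoping sum}
With the notations of Lemma \ref{carleson}, we put
\[U_j=\sum_{R\in\cd_j}\chi_RU^R,\qquad G_j=g-U_jf=\sum_{R\in\cd_j}\chi_R\,(g-U^Rf).\]
The function $g-U^Rf=G+(U-U^R)f$ is holomorphic, so by Lemma \ref{carleson}(ii), $G_j$ is of class $(j,K)$. Moreover $f\cdot G_j=1$, and $G_j\to G$ in $L^2$ because $U_j\to U$ in $L^2$.

For any $H$ with $f\cdot H=1$, we set
\[\Gamma_Q[H]=(1+t_Q)b_Q+t_Q^2H.\]
Then $f\cdot\Gamma_Q[H]=(1+t_Q)(1-t_Q)+t_Q^2=1$. Let $\Gamma_j=\sum_{Q\in\cd_j}\psi_Q\Gamma_Q[G_j]$. Since $\cd_0=\{bD\}$, we have $\Gamma_0-g\in\mathcal Z$. Since $|\Gamma_j|\leqs1+|G_j|$, we obtain
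\begin{equation}\label{ends}
\int\Gamma_0\cdot\alpha\ds=\int g\cdot\alpha\ds,\qquad\limsup_{j\to\infty}\Big|\int\Gamma_j\cdot\alpha\ds\Big|\leqs K\|\alpha\|_1.
\end{equation}
By Lemma \ref{partition},
\begin{align*}
\Gamma_{j+1}-\Gamma_j={}&\sum_{Q\in\cd_j}\sum_{R\in\cd_{j+1}}\pi(Q,R)\psi_R\big(\Gamma_R[G_{j+1}]-\Gamma_Q[G_{j+1}]\big)\\
&+\sum_{Q\in\cd_j}\psi_Qt_Q^2(U_j-U_{j+1})f.
\end{align*}
Using \eqref{wedge}, we get $\int(\Gamma_{j+1}-\Gamma_j)\cdot\alpha\ds=(I)_j+(II)_j$, where
\begin{align*}
(I)_j&=\sum_{Q\in\cd_j}\sum_{R\in\cd_{j+1}}\pi(Q,R)\int\psi_R\big\langle\Gamma_R[G_{j+1}]\wedge\Gamma_Q[G_{j+1}],\beta\big\rangle\ds,\\
(II)_j&=\sum_{Q\in\cd_j}\int\psi_Qt_Q^2\langle U_j-U_{j+1},\beta\rangle\ds.
\end{align*}

\subsection{Estimate of $(I)_j$}
Let $Q\in\cd_j$, $R\in\cd_{j+1}$ and $v=b_R-b_Q$. Then $|v|\leqs|e_R-e_Q|$, $t_Q=t_R+v\cdot f$ and $b_R\wedge b_Q=v\wedge b_Q$. We have
\[\Gamma_R[G_{j+1}]\wedge\Gamma_Q[G_{j+1}]=(1+t_R)(1+t_Q)\,b_R\wedge b_Q+w\wedge G_{j+1},\]
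where $(1+t_R)(1+t_Q)=1+t_R(2+t_Q)+v\cdot f$ and
\begin{align*}
w&=(1+t_R)t_Q^2b_R-(1+t_Q)t_R^2b_Q\\
&=(1+t_R)\big(2t_R(v\cdot f)+(v\cdot f)^2\big)b_R+t_R^2\big((1+t_R)v-(v\cdot f)b_Q\big).
\end{align*}
Apart from $b_R\wedge b_Q$, each term contains either the two factors $t_R$ and $v$, or two factors $v$. Hence
\begin{equation}\label{three}
\Gamma_R[G_{j+1}]\wedge\Gamma_Q[G_{j+1}]=b_R\wedge b_Q+t_RV+V',
\end{equation}
with $V$ of class $(j+1,K|v|)$ and $V'$ of class $(j+1,K|v|^2)$.

We apply Corollary \ref{test}(ii) to $t_R\beta$ and to $\beta$. By \eqref{small} and \eqref{moments}, and since $|v|\leqs1$,
\begin{align*}
\Big|\int\psi_R\langle t_RV+V',\beta\rangle\ds\Big|&\leqs K\big(|v|\theta_R+|v|^2\big)\mu_R^*\\
&\leqs K\big(\Delta_R+\mu_R|e_R-e_Q|^2\big).
\end{align*}
We multiply by $\pi(Q,R)$ and sum over $Q$, $R$ and $j$. By \eqref{defect} and Fact \ref{energy}, the result is $O(K\|\alpha\|_1)$.

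For fixed $Q$, the first term of \eqref{three} contributes
\[\sum_{R\in\cd_{j+1}}\pi(Q,R)\mu_R\Phi(e_R),\qquad\text{where }\Phi(e)=\langle b(e)\wedge b_Q,e'\rangle.\]
The function $\Phi$ has bounded first and second derivatives and vanishes at $e_Q$. Moreover
\[\sum_{R\in\cd_{j+1}}\pi(Q,R)\mu_R(e_R-e_Q)=X_Q-(\mu_Q+\Delta_{Q,j+1})e_Q=-\Delta_{Q,j+1}e_Q.\]
By Taylor's formula at $e_Q$ and \eqref{defect}, this contribution is $O(\Delta_{Q,j+1})$. Using Fact \ref{energy} again, we conclude that
\begin{equation}\label{estI}
\sum_j|(I)_j|\leqs K\|\alpha\|_1.
\end{equation}

\subsection{Estimate of $(II)_j$}
For $R\in\cd_j$, the function $\chi_R(U_j-U_{j+1})$ is $\omega_R$ times a bump at $R$. We apply Corollary \ref{test}(i) with $h=t_Q$ and $F=t_Q\beta$, and then \eqref{small}:
\[|(II)_j|\leqs\sum_{Q,R\in\cd_j}\sum_TE_Q(x_R)\lambda(R,T)\,\mu_T\,\omega_R\big(|e_T-e_Q|+\theta_Q\big).\]
We sum over $j$ and use the Cauchy--Schwarz inequality. In the first factor we use $\sum_{Q\in\cd_j}E_Q\leqs1$, and in the second one \eqref{conv2}. This gives
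\[\sum_j|(II)_j|\leqs\Big(\sum_R\omega_R^2[X]_R\Big)^{\frac12}\Big(\sum_{Q,T}\lambda(Q,T)\mu_T\big(|e_T-e_Q|^2+\theta_Q^2\big)\Big)^{\frac12}.\]
By \eqref{moments} and Fact \ref{energy}, the last sum is $O(\sum_Q\Delta_Q)=O(\|\alpha\|_1)$.

It remains to bound $\sum_R\omega_R^2[X]_R$. Corollary \ref{test}(ii), applied to $1$ and to $f$, gives $\mu_T\leqs[\beta]_T$. So by \eqref{conv}, for $R\in\cd_j$,
\[[X]_R\leqs\sum_{l>j}(l-j)\rho^{a(l-j)}\sum_{T\in\cd_l}E_R(x_T)|\beta_T|=\int\langle\eta_R,\beta\rangle\ds,\]
where
\[\eta_R=\sum_{l>j}(l-j)\rho^{a(l-j)}\sum_{T\in\cd_l}E_R(x_T)\psi_T\,u_T\]
and $u_T\in\as$ is a unit vector with $\langle u_T,\beta_T\rangle=|\beta_T|$. Since $d_l^{1/2}\leq\rho^{-a(l-j)/2}d_j^{a/2}$, Lemma \ref{partition} and \eqref{conv} show that the inner sum has norm $O(\rho^{-a(l-j)/2})$ for $\|\cdot\|_{R,a/2}$. Hence $\|\eta_R\|_{R,a/2}\leqs1$. By Lemma \ref{carleson}, all finite sums $\sum\omega_R^2\eta_R$ have $BMO$ norm $O(\|U\|_{BMO}^2)$. Therefore $\sum_R\omega_R^2[X]_R\leqs\varepsilon^2K^2\|\beta\|_*$, and
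\begin{equation}\label{estII}
\sum_j|(II)_j|\leqs\varepsilon K\|\beta\|_*^{1/2}\|\alpha\|_1^{1/2}.
\end{equation}

Together, \eqref{ends}, \eqref{estI} and \eqref{estII} prove Lemma \ref{key}, hence Proposition \ref{step} and Theorem \ref{decomp}.\qed

\end{document}
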